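# Sharp non-cancellation for weak limits of integral currents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sormani and Wenger proved that linear local connectivity of the supports prevents cancellation in weak limits of integral $m$-currents, with a density bound of order $\lambda^{-m(m+1)}$. We remove their Lipschitz connectivity hypothesis and show that either one of their two dimension hypotheses suffices, which answers a question in their paper. We also allow an arbitrary modulus of homological connectivity. For $\lambda$-linearly locally contractible supports we obtain the optimal order $\lambda^{-m(m-1)/2}$. Under their original connectivity hypothesis we show that the optimal exponent is $(\frac12+o(1))m^2$.

## 1. Introduction

Let $m\ge1$, and let $\mathbf I_m(Z)$ be the group of Ambrosio–Kirchheim integral currents in a complete metric space $Z$ [AK]. A sequence $(T_j)$ is *bounded* if $\sup_j(\mathbf M(T_j)+\mathbf M(\partial T_j))<\infty$. We write $B$ and $\bar B$ for open and closed balls, and $X(x,t)=X\cap\bar B(x,t)$. Singular chains and homology have real coefficients.

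### Known results

Let $z\in X$, $r>0$, $\lambda\ge1$ and $O=X\cap B(z,r)$. Consider two conditions on $X$ at $(z,r)$.

- $(\mathrm P_\lambda)$ For $x\in O$, $t>0$ and $0\le k\le m$, every map $S^k\to O\cap \bar B(x,t)$ is null-homotopic in $X(x,\lambda t)$.
- $(\mathrm C_\lambda)$ For $x\in O$ and $t>0$, the set $O\cap\bar B(x,t)$ is contractible in $X(x,\lambda t)$.

**Theorem** (Sormani–Wenger [SW, Theorem 1.3]). *Let a bounded sequence $T_j\in\mathbf I_m(Z)$ converge weakly to $T\in\mathbf I_m(Z)$. Let $z_j\in\operatorname{spt}T_j$ converge to $z$, with $B(z_j,r)\cap\operatorname{spt}\partial T_j=\emptyset$. Suppose each $\operatorname{spt}T_j$ is compact, satisfies $(\mathrm P_\lambda)$ at $(z_j,r)$, and*

1. *is Lipschitz $m$-connected in the small,*
2. *has Hausdorff dimension $<m+1$,*
3. *has Nagata dimension $\le m$.*

*Then $\|T\|(B(z,s))\ge c_m\lambda^{-m(m+1)}s^m$ for $s\le 2^{-(m+6)}\lambda^{-(m+1)}r$.*

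In [SW, §5] they ask whether the Nagata dimension bound suffices without the Hausdorff dimension bound.

Earlier, Greene and Petersen [GP] used Gromov's filling radius to bound volumes of balls in Riemannian manifolds with a given contractibility function. Later work gives bounds $c(m,\lambda)s^m$ and fundamental classes for linearly locally contractible metric manifolds [BMW, Ma, CMMP], and non-cancellation under Ricci curvature conditions [MPo, MPe]. To my knowledge, neither the hypotheses nor the exponent of the theorem above have been improved for general currents, and the optimal dependence on $\lambda$ was not known even for Lipschitz manifolds.

### New results

A *gauge* is an increasing homeomorphism $\rho$ of $[0,\infty)$ with $\rho(t)\ge t$. We say that $X$ satisfies $(\mathrm H_\rho)$ at $(z,r)$, where $z$ need not lie in $X$, if:

- $\tilde H_k(X(x,t))\to\tilde H_k(X(x,\rho(t)))$ is zero whenever $0\le k\le m-1$, $x\in X$ and $d(x,z)+\rho(t)<r$;
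- $H_m(X\cap B(z,r))\to H_m(X)$ is zero.

This condition passes to $(z',r')$ whenever $d(z,z')+r'\le r$. Condition $(\mathrm C_\lambda)$ implies it with $\rho(t)=\lambda t$. Define
$$v_\rho(s)=5^{1-m}\,b_1\cdots b_m,\qquad b_m=\frac s{10},\quad b_k=\frac13\rho^{-1}(b_{k+1}).\tag{1}$$

We replace hypotheses 1–3 by the single condition

- $(\mathrm D)$ $\mathcal H^{m+1}(X)=0$, **or** $X$ has Nagata dimension at most $m$.

**Theorem A.** *Let a bounded sequence $T_j\in\mathbf I_m(Z)$ converge weakly to $T\in\mathbf I_m(Z)$. Let $z_j\in\operatorname{spt}T_j$ converge to $z$, with $B(z_j,r)\cap\operatorname{spt}\partial T_j=\emptyset$. Suppose $\operatorname{spt}T_j$ lies in a compact set $X_j$ satisfying $(\mathrm D)$.*

*(a) If each $X_j$ satisfies $(\mathrm H_\rho)$ at $(z_j,r)$, then*
$$\|T\|(B(z,s))\ge v_\rho(s)\qquad(0<s\le r).$$
*In particular, under $(\mathrm C_\lambda)$,*
$$\|T\|(B(z,s))\ge 50^{-m}(3\lambda)^{-m(m-1)/2}s^m\qquad(0<s\le r).$$

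*(b) If each $X_j$ satisfies $(\mathrm P_\lambda)$ at $(z_j,r)$, then*
$$\|T\|(B(z,s))\ge c_m\lambda^{-e_m}s^m\qquad(0<s\le\lambda^{1-m}r),$$
*where $c_m>0$ and $e_m$ depend only on $m$, and*
$$e_m\le(m-1)^2,\qquad e_m\le \tfrac12m^2+O\big(m^{3/2}\sqrt{\log m}\big).$$

Part (b) contains the Sormani–Wenger theorem and answers their question affirmatively. Condition $(\mathrm D)$ cannot be dropped [SW, Example 5.3].

**Theorem B** (sharpness). *Let $m\ge2$.*

*(a) For every $\lambda\ge17m$ there is a Lipschitz $m$-ball $X$ with a point $z$ at distance $1$ from its boundary, such that $(\mathrm C_\lambda)$ holds at $(z,1)$ and*
$$\operatorname{Vol}B(z,s)=C_m\lambda^{-m(m-1)/2}s^m\qquad(0<s\le1).$$

*(b) Let $\rho$ be a gauge with $\rho(t)\ge4\sqrt m\,t$, and let $s>0$. Put $a_m=3s$ and $a_k=2\rho^{-1}(2\sqrt m\,a_{k+1})$. There is a piecewise flat $m$-sphere of volume $2a_1\cdots a_m$ satisfying $(\mathrm H_\rho)$ at $(z,s)$ for each of its points $z$.*

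Taking constant sequences, we see that the exponent $m(m-1)/2$ is optimal under $(\mathrm C_\lambda)$. For gauges as in (b), the bound (1) is optimal up to the dimensional constants in its definition. Under $(\mathrm P_\lambda)$, the optimal exponent lies between $m(m-1)/2$ and $e_m$. This determines it for $m\le2$ and asymptotically as $m\to\infty$. I do not determine its exact value for $m\ge3$.

**Corollary C.** *Let $M_j$ be closed connected oriented Riemannian $m$-manifolds of bounded volume, in which every closed ball of radius $t\le r$ contracts in the concentric closed ball of radius $\rho(t)$. Then balls of radius $s\le r$ have volume at least $v_\rho(s)$. A subsequence embeds isometrically in a compact space so that $[\![M_j]\!]\to T$ weakly and $M_j\to X=\operatorname{spt}T$ in the Hausdorff sense. Moreover:*

- *if $\rho(t)=\lambda t^\alpha$ for small $t$, then $X$ has upper Minkowski dimension at most $1+\alpha^{-1}+\dots+\alpha^{1-m}$;*
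- *if $\limsup_{s\to0}v_\rho(s)/s^m>0$, then $X$ is countably $\mathcal H^m$-rectifiable.*

The proof of Theorem A has two parts. A linking argument shows that spherical slices are homologically nontrivial in an annulus (§3). We then show that cycles of small mass are trivial there (§§4–5). The gain in the exponent comes from cutting a cycle at a different scale in each dimension. The cutting adapts to currents Papasoglu's method of almost minimal separating sets [P].

## 2. Tools

Embed $Z$ isometrically in the Banach space $E=\ell^\infty(Z)$. We write $N_\varepsilon(\cdot)$ for open neighbourhoods in $E$ and $|\sigma|$ for the image of a singular simplex or chain.

**(T1) Slicing** [AK, Theorems 5.6, 5.7]. Let $S\in\mathbf I_k(E)$, $k\ge 1$, and $x\in E$. For almost every $t$, the currents $S\llcorner\bar B(x,t)$ and
$$\langle S,x,t\rangle=\partial(S\llcorner\bar B(x,t))-(\partial S)\llcorner\bar B(x,t)$$
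are integral. The slice is supported in $\operatorname{spt}S\cap\{d(x,\cdot)=t\}$, and $\int_0^b\mathbf M\langle S,x,t\rangle\,dt\le\|S\|(B(x,b))$.

**(T2) Homology** [RS; Mi, Theorem 1.3]. On an open subset of a Banach space, the natural maps from integer Lipschitz chains to integer singular chains and to compactly supported integral currents induce isomorphisms on homology. By the five lemma this also holds for pairs of open sets. Thus a compactly supported integral cycle, or relative cycle, $S$ has a singular class $[S]$, natural under Lipschitz maps.

**(T3) Flat convergence** [W2, Theorem 1.4]. If a bounded sequence $T_j$ converges weakly to $T$ in $\mathbf I_m(E)$, then $T_j-T=R_j+\partial S_j$ with $R_j,S_j$ integral and $\mathbf M(R_j)+\mathbf M(S_j)\to0$.

**(T4) Small fillings.** For each $\varepsilon>0$ there is $\kappa=\kappa(m,\varepsilon)>0$ with the following property. If $W\in\mathbf I_m(E)$ has mass less than $\kappa$ and $S=\partial W$ has compact support, then $S$ bounds a compactly supported integral current in $N_\varepsilon(\operatorname{spt}S)$.

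For $m\ge2$, this follows from the Ekeland argument in the proof of [W1, Lemma 3.4]. Started at $W$, it gives a filling $W'$ with $\mathbf M(W')\le\mathbf M(W)$ and $\|W'\|(B(x,t))\ge c_mt^m$ for $x\in\operatorname{spt}W'$ and $t<d(x,\operatorname{spt}S)$. Hence $\operatorname{spt}W'$ is totally bounded and close to $\operatorname{spt}S$.

For $m=1$, take $\kappa=\varepsilon$ and join points of the finite set $\operatorname{spt}S$ by a segment when their distance is less than $\varepsilon$. For the vertex set $C$ of a component of this graph, testing against $(\varepsilon-d(\cdot,C))_+$ shows that the integer weight $S(C)$ has absolute value less than $1$. So it vanishes, and the segments give a filling.

## 3. Slices are homologically nontrivial

In §§3–5, $X\subset E$ is compact and satisfies $(\mathrm H_\rho)$ at $(z,s)$. Put
$$n=m-1,\qquad I=(3s/8,5s/8),\qquad A=\{x\in X: s/4\le d(x,z)\le3s/4\}.$$

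**Lemma 1.** *For $0<\eta\le s/8$ there is $\varepsilon=\varepsilon(\eta)\in(0,\eta/2)$, depending only on $\eta,\rho,m$, with the following property. Consider the chain complex spanned by singular simplices of dimension $\le m$ and diameter $<\varepsilon$ in $N_\varepsilon(X(z,3s/4))$. It admits a chain map $\Psi$ to the singular chains of $X$ that fixes simplices lying in $X$. There is a chain homotopy $\Theta$ from the inclusion to $\Psi$, and both $\Psi\sigma$ and $\Theta\sigma$ lie in $N_\eta(|\sigma|)$.*

*Proof.* Put $u_0=0$ and $u_k=\rho(u_{k-1}+3\varepsilon)$, and choose $\varepsilon$ so that $u_m+\varepsilon<\eta/2$. Send each vertex to a nearest point of $X$.

For a $k$-simplex $\sigma$ with first vertex $v$, we inductively construct $\Psi\sigma$ in $X(\Psi v,u_k)$. If $\sigma$ lies in $X$, take $\Psi\sigma=\sigma$. Otherwise $\Psi\partial\sigma$ is a reduced cycle in $X(\Psi v,u_{k-1}+3\varepsilon)$, and $(\mathrm H_\rho)$ supplies a filling.

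Both $\Psi$ and the inclusion preserve the augmentation and are carried by the convex sets $N_{\eta/2}(\operatorname{conv}|\sigma|)\subset N_\eta(|\sigma|)$. The acyclic carrier theorem gives $\Theta$. ∎

Fix $\varepsilon_0=\varepsilon(s/16)$. It does not depend on $X$.

**Lemma 2.** *Suppose $X$ satisfies $(\mathrm D)$ and $T\in\mathbf I_m(E)$ is supported in $X$. Let $B$ be an open ball meeting $\operatorname{spt}T$ and missing $\operatorname{spt}\partial T$. Then there are a Lipschitz map $F:E\to\mathbb R^{m+1}$ vanishing outside $B$, and a point $y\notin F(X)\cup\{0\}$, such that $F_\#T$ is a cycle with nonzero class in $H_m(\mathbb R^{m+1}\setminus\{y\})$.*

*Proof.* Choose $F=(f,\pi_1,\dots,\pi_m)$ with $T(F)\ne0$ and $f$ supported in a smaller concentric ball. By locality we may multiply the $\pi_i$ by a cutoff, so that all of $F$ is supported in a concentric ball smaller than $B$.

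We first arrange that $F(X)$ is Lebesgue null. This is automatic if $\mathcal H^{m+1}(X)=0$. In the Nagata case we use the standard approximation through a nerve (cf. [LS]). There is $c$ such that, for each $\tau>0$, $X$ has a cover by nonempty sets $B_i$ of diameter $\le c\tau$, with every subset of diameter $\le\tau$ meeting at most $m+1$ of them. The cover is finite by compactness.

Normalize the functions $(\tau/2-d(\cdot,B_i))_+$ to a partition of unity $(\varphi_i)$ on $X$. These functions are $O(1/\tau)$-Lipschitz, and at most $m+1$ are nonzero at any point. Choose $x_i\in B_i$ and set $F_\tau=\sum\varphi_iF(x_i)$. Then $|F_\tau-F|=O(\tau)$ on $X$. The $F_\tau$ are uniformly Lipschitz: use this bound when $d(x,x')\ge\tau$, and otherwise use
$$F_\tau(x)-F_\tau(x')=\sum_i(\varphi_i(x)-\varphi_i(x'))(F(x_i)-F(x)).$$
Hence $T(F_\tau)\to T(F)$. The image of $F_\tau$ lies in finitely many affine simplices of dimension $\le m$. For small $\tau$, extend $F_\tau$ to a Lipschitz map on $E$ vanishing outside $B$, and call it $F$.

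Now $F_\#T\neq0$. It is a cycle because $F$ is constant on $\operatorname{spt}\partial T$ (for $m=1$, use also $\partial T(1)=0$). So $F_\#T=\partial[\![u]\!]$ for a nonzero, compactly supported, integer-valued $u\in L^1(\mathbb R^{m+1})$. By the constancy theorem, $u$ is locally constant outside the compact null set $F(X)$. Choose $y\notin F(X)\cup\{0\}$ near which $u$ equals a constant $\theta\ne0$. In the complement of $y$, the cycle $F_\#T$ is homologous to $\theta$ times a small sphere around $y$. ∎

**Proposition 3.** *Suppose $X$ satisfies $(\mathrm D)$. Let $T\in\mathbf I_m(E)$ be supported in $X$, with $\operatorname{spt}T\cap B(z,s/8)\ne\emptyset$ and $\operatorname{spt}\partial T\cap B(z,s)=\emptyset$. For almost every $t\in I$, the cycle $\Sigma=\langle T,z,t\rangle$ has nonzero class in $H_n(N_{\varepsilon_0}(A))$.*

*Proof.* Take $F,y$ from Lemma 2 for $B=B(z,s/8)$. Put
$$U=\{F\ne y\},\qquad V=\{|F|<|y|\},\qquad T'=T\llcorner\bar B(z,t).$$
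Then $X\subset U$, $E\setminus B(z,s/8)\subset V$ and $\partial T'=\Sigma$. Since $F_\#T'=F_\#T$ and $F$ maps $V$ into a ball missing $y$, we have $[T']\ne0$ in $H_m(U,V)$.

Choose $0<\eta\le\varepsilon_0/2$ with $N_{2\eta}(X)\subset U$, and let $\varepsilon=\varepsilon(\eta)$. Represent the class of $T'$ in $H_m(N_\varepsilon(\operatorname{spt}T'),N_\varepsilon(\operatorname{spt}\Sigma))$ by a chain with simplices of diameter $<\varepsilon$. Lemma 1 turns it into a chain $a$ in $X\cap B(z,s)$. By the bounds on $\Theta$, the chain $a$ represents $[T']$ in $H_m(U,V)$, and $\partial a$ represents $[\Sigma]$ in $H_n(N_{\varepsilon_0}(A))$.

Suppose $\partial a=\partial a'$ for a chain $a'$ in $N_{\varepsilon_0}(A)$. Subdivide both chains equally often, until their simplices have diameter $<\varepsilon_0$. Apply Lemma 1 to $a'$ with parameter $s/16$. This gives a chain $a''$ with $\partial a''=\partial a$, lying in
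$$X\cap N_{s/8}(A)\subset V\cap B(z,s).$$
The $m$-cycle $a-a''$ lies in $X\cap B(z,s)$, so it bounds in $X\subset U$. Thus $[T']=[a-a'']=0$ in $H_m(U,V)$, a contradiction. ∎

## 4. Cutting a cycle at several scales

In this section $n\ge1$ and $\Sigma\in\mathbf I_n(E)$ is a nonzero cycle with compact support $K$.

**Lemma 4.** *Let $b_1,\dots,b_n>0$ satisfy $2b_k\le b_{k+1}$, and suppose*
$$\mathbf M(\Sigma)<5^{-n}b_1\cdots b_n.$$
*Then there is a chain complex $G_n\to\dots\to G_1\to G_0=0$ of finite-dimensional real spaces of currents, with $\Sigma\in G_n$. Each $G_k$ has a basis $\mathcal B_k$ of integral currents supported in $K$, and there are points $x_c\in K$ such that, for $c\in\mathcal B_k$:*

- *$\operatorname{spt}c\subset\bar B(x_c,b_k)$;*
- *$d(x_c,x_{c'})\le b_k+b_{k-1}$ whenever $c'\in\mathcal B_{k-1}$ occurs in $\partial c$.*

*Proof.* Put $b_0=b_1/2$, $w_n=\mathbf M(\Sigma)$ and $w_{k-1}=5w_k/b_k$, so that $w_0<1$. Starting with $\mathcal F_n=\{\Sigma\}$, we construct finite indexed families $\mathcal F_k$ of integral $k$-cycles supported in $K$, such that
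$$\sum_{S\in\mathcal F_k}\|S\|(\bar B(x,b_k))\le w_k\qquad(x\in K).\tag{2}$$

Suppose $\mathcal F_k$ is given, with $k\ge1$. Call a finite Borel partition $\mathcal P$ of $K$ *admissible* if each $P\in\mathcal P$ lies in a closed $b_k$-ball centred in $K$, and $S\llcorner P$ is integral for all $S\in\mathcal F_k$. Such partitions exist: cover $K$ by finitely many balls of radius $b_k/2$, and successively remove concentric balls with generic radii in $(b_k/2,b_k)$. Put
$$\mu_{\mathcal P}=\sum_{S\in\mathcal F_k}\sum_{P\in\mathcal P}\|\partial(S\llcorner P)\|.$$
Choose an admissible $\mathcal P=\mathcal P_k$ for which $\mu_{\mathcal P}(E)$ is within $w_k/b_k$ of the infimum.

Fix $x\in K$. For almost every $t\in(b_k/2,b_k)$, with $B=\bar B(x,t)$, the sets $K\cap B$ and $P\setminus B$ form another admissible partition. We have $\partial(S\llcorner B)=\langle S,x,t\rangle$ and
$$\partial(S\llcorner(P\setminus B))=(\partial(S\llcorner P))\llcorner(E\setminus B)-\langle S\llcorner P,x,t\rangle.$$
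Almost minimality therefore gives
$$\mu_{\mathcal P}(B)\le\frac{w_k}{b_k}+\sum_S\Big(\mathbf M\langle S,x,t\rangle+\sum_P\mathbf M\langle S\llcorner P,x,t\rangle\Big).$$
By (T1) and (2), the integral of the last sum over $(b_k/2,b_k)$ is at most $2w_k$. Averaging yields
$$\mu_{\mathcal P}(\bar B(x,b_k/2))\le5w_k/b_k.$$
Thus (2) holds for $\mathcal F_{k-1}=(\partial(S\llcorner P))_{S,P}$.

A nonzero integral $0$-current has an atom of mass at least $1$. Since $w_0<1$, all members of $\mathcal F_0$ vanish. For $k\ge1$ define
$$G_k=\bigoplus_{P\in\mathcal P_k}\operatorname{span}\{S\llcorner P:S\in\mathcal F_k\}.$$
Then $\mathcal F_k\subset G_k$ and $\partial G_k\subset G_{k-1}$. Choose a basis among the currents $S\llcorner P$, and let $x_c$ be the centre of a $b_k$-ball containing the corresponding piece.

The component of $\partial c$ belonging to $P'\in\mathcal P_{k-1}$ is $(\partial c)\llcorner P'$. It vanishes unless $P'$ meets $\operatorname{spt}c$. This proves the distance bound. ∎

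We pass from currents to singular chains by a version of Whitney's elementary forms.

**Lemma 5.** *For $\varepsilon>0$ there is a chain map $\Phi$ from the real span of the integral currents supported in $K$ to singular chains in $E$, such that $\Phi(S)$ consists of simplices of diameter $<\varepsilon$ in $N_\varepsilon(\operatorname{spt}S)$, and $\Phi(\Sigma)$ represents $[\Sigma]$ in $H_n(N_\varepsilon(K))$.*

*Proof.* By (T2), $\Sigma=[\![\zeta]\!]+\partial W$ for a Lipschitz cycle $\zeta$ and a compactly supported integral current $W$, both in $N_\varepsilon(K)$. Let $K'=K\cup|\zeta|\cup\operatorname{spt}W$, and choose $\tau<\varepsilon/2$ with $N_{2\tau}(K')\subset N_\varepsilon(K)$.

Take a finite Lipschitz partition of unity $(\varphi_i)$ on $K'$ with $\varphi_i$ supported in $B(x_i,\tau)$. For a $k$-current $S$ supported in $K'$, define the affine singular chain
$$\Phi(S)=\sum_{i_0,\dots,i_k}S(\varphi_{i_0},\dots,\varphi_{i_k})\,[x_{i_0},\dots,x_{i_k}].$$
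In $\partial\Phi(S)$, the terms omitting a vertex in position $l\ge1$ sum to zero, by $\sum\varphi_i=1$ and locality. The terms omitting the vertex in position $0$ sum to $\Phi(\partial S)$. So $\Phi$ is a chain map.

By locality, a coefficient vanishes unless the supports of its functions have a common point in $\operatorname{spt}S$. This gives the bounds on the simplices.

Finally, subdivide $\zeta$ into simplices of diameter $<\tau$. On these simplices and their faces, the augmentation-preserving chain maps $\sigma\mapsto\sigma$ and $\sigma\mapsto\Phi[\![\sigma]\!]$ are carried by the convex sets $N_\tau(\operatorname{conv}|\sigma|)$. Hence $\Phi(\Sigma)=\Phi[\![\zeta]\!]+\partial\Phi(W)$ is homologous to $\zeta$ in $N_\varepsilon(K)$. ∎

## 5. Cycles of small mass are trivial

For Theorem A(b) we will have the additional hypothesis

$(*)$ If $x\in X$, $d(x,z)+t<s$ and $1\le k\le m$, every map $S^k\to X(x,t)$ is null-homotopic in $X(x,\lambda t)$.

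Put $e_1=0$. For $m\ge2$, put $L=\lceil\log_2m\rceil$ and
$$e_m=\min\Big\{n^2,\ \min_{1\le\ell\le n}(L+\ell-1)\sum_{k=1}^n\lceil k/\ell\rceil\Big\}.\tag{3}$$
The expression involving $\ell$ is at most $(L+\ell)\big(\frac{n(n+1)}{2\ell}+n\big)$. Taking $\ell=\lceil\sqrt{nL}\rceil$ gives the asymptotic bound stated in Theorem A.

**Proposition 6.** *Let $w$ be either*

*(a) $5^{-n}b_1\cdots b_n$, with $b_k$ as in (1), or*

*(b) $c_m\lambda^{-e_m}s^n$, for a suitable $c_m>0$, assuming $(*)$.*

*There is $\varepsilon_1\in(0,\varepsilon_0/2)$, independent of $X$, such that every compactly supported integral $n$-cycle $\Sigma$ in $N_{\varepsilon_1}(X)\cap\{d(z,\cdot)\in I\}$ with $\mathbf M(\Sigma)<w$ has zero class in $H_n(N_{\varepsilon_0}(A))$.*

For $n=0$ we take $w=1$, and then $\Sigma=0$. Assume from now on that $n\ge1$ and $\Sigma\neq0$.

### 5.1. Reduction to chains in $X$

In each case we will choose scales with $2b_k\le b_{k+1}$, $b_n\le s/10$ and $w\le5^{-n}b_1\cdots b_n$. Given these, put
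$$\eta=\min(b_1/8,\varepsilon_0/4),\qquad\varepsilon_1=\varepsilon(\eta)/2.$$
Take $G_*$ from Lemma 4, $\Phi$ from Lemma 5 with parameter $\varepsilon_1$, and $\Psi$ from Lemma 1 with parameter $\eta$.

The chain map $\phi=\Psi\Phi$ sends each $c\in G_*$ to a chain in $X\cap N_{2\eta}(\operatorname{spt}c)$. The cycle $\phi(\Sigma)$ represents $[\Sigma]$ in $H_n(N_{\varepsilon_0}(A))$. For each basis element choose $y_c\in X$ with $d(y_c,x_c)<\eta$. Then, for $c\in\mathcal B_k$ and $c'$ occurring in $\partial c$,
$$|\phi(c)|\subset X(y_c,2b_k),\qquad d(y_c,y_{c'})\le2b_k,\qquad X(y_c,s/10)\subset A.\tag{4}$$
It suffices to show that $\phi(\Sigma)$ bounds in $A$. Every ball $X(x,t)$ used below satisfies $d(x,y_c)+t\le s/10$ for some $c$, so our local hypotheses apply to it.

### 5.2. Proof of (a)

Use the scales (1), for which $b_{k+1}=\rho(3b_k)$. We construct linear maps $h$ from $G_k$ to singular $(k+1)$-chains such that, for $c\in\mathcal B_k$,
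$$\partial h(c)=\phi(c)-h(\partial c)\tag{5}$$
and $|h(c)|\subset X(y_c,b_{k+1})$.

The induction starts because $G_0=0$. At degree $k$, the right side of (5) is a cycle by induction. By (4) it lies in $X(y_c,3b_k)$. So $(\mathrm H_\rho)$ provides $h(c)$.

Finally, $\phi(\Sigma)=\partial h(\Sigma)$, and $h(\Sigma)$ lies in $A$ since $b_{n+1}=s/10$. ∎

### 5.3. Proof of (b) with exponent $n^2$

We first build a filling in an abstract complex. This construction works for any scales as in §5.1.

Let $Y$ be the finite $\Delta$-complex formed by the singular simplices in the chains $\phi(c)$ and their faces. It has a tautological map to $|\operatorname{Sing}A|$, and hence to $A$. For basis elements, let $c'\prec c$ be the transitive closure of "$c'$ occurs in $\partial c$". Let $Y_c$ be the subcomplex generated by the chains $\phi(c')$ with $c'\preceq c$. For $c\in\mathcal B_k$, summing (4) gives
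$$Y_c\text{ maps into }X(y_c,4b_k),\qquad d(y_c,y_{c'})\le4b_k\quad(c'\prec c).\tag{6}$$

Attach cones to $Y$ in order of increasing degree. Given $c$, put
$$J_c=Y_c\cup\bigcup_{c'\prec c}D_{c'},$$
and obtain $D_c$ by attaching a new cone over each component of $J_c$. For $c\in\mathcal B_k$, we have $\dim J_c\le k$ and $\dim D_c\le k+1$.

Each $D_c$ is acyclic in positive degrees. So (5) can be solved inductively with $h(c)$ a chain in $D_c$, and $\phi(\Sigma)$ bounds in $D=\bigcup_cD_c$. It remains to extend the map from $Y$ to $D$.

Take
$$\beta=\frac{s}{120(2\lambda)^n},\qquad b_k=2^{k-n}\beta.$$
Map the apex and the new edges of each cone into the image of the $1$-skeleton of its connected base. Inductively, the $1$-skeleton of $D_c$ maps into the image of $Y_c$, and so into $X(y_c,4\beta)$.

Now extend over the skeleta of $D$, so that each $j$-simplex maps within $R_j=8\beta(2\lambda)^{j-1}$ of the image $x$ of its first vertex. This already holds for edges and for simplices of $Y$. For a new simplex with $j\ge2$, the boundary maps into $X(x,R_{j-1}+8\beta)\subset X(x,2R_{j-1})$, and $(*)$ gives the extension.

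Since $4\beta+R_{n+1}\le s/10$, all of $D$ maps into $A$. The product $b_1\cdots b_n$ is a dimensional constant times $\lambda^{-n^2}s^n$. ∎

### 5.4. Proof of (b) with the other exponents in (3)

This subsection is needed only for the asymptotic bound on $e_m$.

Call a map *trivial* if it is null-homotopic on each component of its domain. Call a map $g:U\to U'$ of CW complexes a *ghost* if it kills every map $S^k\to U$ for $1\le k\le m$, and all the groups $\pi_k(U')$, $k\ge2$, are rational vector spaces. The halving argument in the next lemma is familiar from the theory of category weight [St].

**Lemma 7.** *Let $P$ be a compact polyhedron of dimension $\le n$, and let $f:P\to U$ be continuous.*

*(i) If $P$ is a union of two subpolyhedra on which $f$ is trivial, then $gf$ is trivial for every ghost $g:U\to U'$.*

*(ii) The composite of $f$ with any $L$ successive ghosts is trivial.*

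*Proof.* (i) Write $P=P_1\cup P_2$, and extend $f$ over cones on the components of $P_1$ and $P_2$. The enlarged space is homotopy equivalent to the following one: start with $\pi_0(P_1)\sqcup\pi_0(P_2)$, and for each component $C$ of $P_1\cap P_2$ attach its suspension $SC$ by the two poles. Each component of this space is homotopy equivalent to a wedge of circles and such suspensions.

The map $g$ kills the circles. Each $SC$ is simply connected and receives a rational homology equivalence from a wedge $W$ of spheres of dimensions between $2$ and $m$ [FHT, Theorem 24.5]. The composite $SC\to U'$ lifts to a universal cover and is null-homotopic on $W$. The obstructions to extending this null-homotopy lie in $H^k(SC,W;\pi_k(U'))=0$, $k\ge2$, where we use the mapping cylinder of $W\to SC$.

(ii) Triangulate $P$. For fixed $k$, the closed stars of the barycentres of the $k$-simplices in the second barycentric subdivision are disjoint and contractible. Thus $P$ is a union of at most $n+1\le2^L$ subpolyhedra on which $f$ is trivial. Pair them and apply (i), repeating $L$ times. ∎

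**Rationalization.** To each subset $\Omega\subset X$ one can assign a CW complex $\widehat\Omega\supset|\operatorname{Sing}\Omega|$, compatibly with inclusions of subsets, such that $|\operatorname{Sing}\Omega|\to\widehat\Omega$ induces isomorphisms on $\pi_0$, $\pi_1$ and real homology, and
$$\pi_k(\Omega)\otimes\mathbb Q\cong\pi_k(\widehat\Omega)\qquad(k\ge2).$$

Indeed, apply the functorial fibrewise $\mathbb Q$-completion [BK, I.8 and V.3] to the fibration from $\operatorname{Sing}\Omega$ to the nerve of its fundamental groupoid. The fibres are simply connected, so this replaces them by their rationalizations. The resulting natural map $\operatorname{Sing}\Omega\to\mathcal R(\Omega)$ has the stated effect on homotopy, and on homology by the Serre spectral sequence. To make inclusions induce inclusions, let $\widehat\Omega$ be the realization of the double mapping cylinder of
$$\operatorname{Sing}\Omega\longleftarrow\operatorname*{hocolim}_{\Omega'\subset\Omega}\operatorname{Sing}\Omega'\longrightarrow\operatorname*{hocolim}_{\Omega'\subset\Omega}\mathcal R(\Omega').$$
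It is equivalent to $\mathcal R(\Omega)$ because the indexing poset has terminal object $\Omega$.

Write $\widehat X(x,t)$ for the complex assigned to $X(x,t)$. By $(*)$, the inclusions $\widehat X(x,t)\to\widehat X(x,\lambda t)$ are ghosts. Since $H_n(A)\cong H_n(\widehat A)$, it suffices to extend $Y\to\widehat A$ over $D$.

**Choice of scales.** Fix $1\le\ell\le n$. Divide the degrees $1,\dots,n$ into consecutive blocks of length $\ell$, numbered $i=1,2,\dots$ from the top. The lowest block may be shorter. Put
$$\beta_i=\frac s{10}\big(5\cdot2^\ell(2\lambda)^{L+\ell-1}\big)^{-i}\qquad(i\ge0).$$
If block $i$ is $\{p+1,\dots,q\}$, put, for $k$ in this block,
$$b_k=2^{k-q}\beta_i,\qquad R_k=5\beta_i(2\lambda)^{L+k-p-1}.$$
Then $2b_k\le b_{k+1}$ and $R_k\le\beta_{i-1}\le s/10$. Also,
$$b_1\cdots b_n\ge c_m\lambda^{-(L+\ell-1)\sum_{k=1}^n\lceil k/\ell\rceil}s^n.$$

**The extension.** By induction on $k$, we extend the map so that $D_c$ goes into $\widehat X(y_c,R_k)$ for $c\in\mathcal B_k$. Let $k$ lie in block $i$, with $p$ as above. For $p\le j<k$, let $J^j$ be the union of $Y_c$ and those $D_{c'}$ with $c'\prec c$ of degree at most $j$. We claim that $J^j$ maps trivially into $\widehat X(y_c,R_{j+1})$.

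The radii belonging to lower blocks are at most $\beta_i$. By (6), $J^p$ therefore maps into $\widehat X(y_c,5\beta_i)$. Lemma 7(ii) proves the claim for $j=p$.

For $p<j<k$, the complex $J^j$ is obtained from $J^{j-1}$ by attaching cones. By induction and (6), it maps into
$$\widehat X(y_c,R_j+4\beta_i)\subset\widehat X(y_c,2R_j).$$
Cut these cones at half height. Their tips are disjoint and contractible. The remainder deformation retracts to $J^{j-1}$, on which the map is trivial. By Lemma 7(i), $J^j$ maps trivially into $\widehat X(y_c,2\lambda R_j)$. Since $2\lambda R_j=R_{j+1}$, the claim follows.

For $j=k-1$, the claim says that the map on $J_c$ extends over $D_c$ within $\widehat X(y_c,R_k)$. This completes the induction and the proof of Proposition 6. ∎

## 6. Proofs of Theorem A and Corollary C

**Step 1: homological connectivity in case (b).** Assume $(\mathrm P_\lambda)$ at $(z_j,r)$. Consider a map from a connected finite $k$-complex to $X_j(x,t)$, where $1\le k\le m$ and $d(x,z_j)+\lambda^{k-1}t<r$. First homotope it, within $X_j(x,t)$, to be constant on a maximal tree. Applying $(\mathrm P_\lambda)$ cell by cell then makes it constant on the $l$-skeleton within $X_j(x,\lambda^lt)$, for $l=1,\dots,k$.

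It follows that $(\mathrm H_\rho)$ holds at $(z_j,\lambda^{1-m}r)$ with $\rho(t)=\lambda^mt$. The condition in degree $0$ is immediate, and for degree $m$ we take $x=z_j$.

Put $r_*=r$ in case (a) and $r_*=\lambda^{1-m}r$ in case (b). In both cases we now have $(\mathrm H_\rho)$ at $(z_j,r_*)$.

**Step 2: compactness of the limit support near $z$.** Let $x\in\operatorname{spt}T_j$ and $d(x,z_j)+\delta\le r_*$. Apply Propositions 3 and 6(a) at $(x,\delta)$ to the slices of $T_j$. Integrating their masses over an interval of length $\delta/4$ gives
$$\|T_j\|(B(x,\delta))\ge v_\rho(\delta).$$

By lower semicontinuity of mass on open sets, each point of $\operatorname{spt}T$ is a limit of points of $\operatorname{spt}T_j$. If $t+\delta<r_*$, a $3\delta$-separated subset of $\operatorname{spt}T\cap\bar B(z,t)$ therefore has at most $\sup_j\mathbf M(T_j)/v_\rho(\delta)$ elements. So $\operatorname{spt}T\cap\bar B(z,t)$ is compact for every $t<r_*$.

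**Step 3: the limit.** Fix $s<r_*$. For large $j$, the pair $X_j,T_j$ satisfies the hypotheses of Proposition 3 at $(z,s)$. In case (b), $(*)$ holds as well. Let $A_j\subset X_j$ be the corresponding annulus. The numbers $\varepsilon_0,\varepsilon_1,w$ do not depend on $j$. Also, $\partial T$ vanishes in $B(z,s)$.

Write $T_j-T=R_j+\partial S_j$ as in (T3). By (T1), after passing to a subsequence, $\mathbf M\langle S_j,z,t\rangle\to0$ for almost every $t$. For almost every $t\in I$, the cycles $\Sigma_j=\langle T_j,z,t\rangle$ and $\Sigma=\langle T,z,t\rangle$ satisfy
$$\Sigma_j-\Sigma=\partial\big(R_j\llcorner\bar B(z,t)-\langle S_j,z,t\rangle\big),$$
and the mass of this filling tends to zero.

By Step 2, $\operatorname{spt}\Sigma$ is compact and lies in $N_{\varepsilon_1}(A_j)$ for large $j$. By (T4) and Proposition 3, for large $j$,
$$[\Sigma]=[\Sigma_j]\ne0\quad\text{in }H_n(N_{\varepsilon_0}(A_j)).$$
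Proposition 6 now gives $\mathbf M(\Sigma)\ge w$. Integrating over $I$, we obtain
$$\|T\|(B(z,s))\ge sw/4.$$
This proves both parts of Theorem A for $s<r_*$. The endpoint follows by letting $s\uparrow r_*$. ∎

*Proof of Corollary C.* Theorem A(a), applied to constant sequences, gives the volume bound. Together with bounded total volume and connectedness, it bounds covering numbers and diameters uniformly. Gromov's compactness theorem and the compactness and closure theorems of [AK] give a subsequence with Hausdorff limit $X$ and weak limit $T$ in a common compact space.

Clearly $\operatorname{spt}T\subset X$. Theorem A gives $\|T\|(B(x,s))\ge v_\rho(s)$ for all $x\in X$ and $s\le r$. Hence $X=\operatorname{spt}T$, and $X$ is covered by at most $\mathbf M(T)/v_\rho(s)$ balls of radius $2s$.

If $\rho(t)=\lambda t^\alpha$ near zero, then for small $s$ the function $v_\rho(s)$ is a constant times $s^{1+\alpha^{-1}+\dots+\alpha^{1-m}}$. This proves the dimension bound.

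Under the last hypothesis, the upper $m$-density of $\|T\|$ has a positive lower bound on $X$. The standard density comparison theorem gives $\mathcal H^m\llcorner X\le C\|T\|$. Since $\|T\|$ is concentrated on a countably $\mathcal H^m$-rectifiable set, $X$ is countably $\mathcal H^m$-rectifiable. ∎

## 7. Proof of Theorem B

**Lemma 8.** *Let $0<a_1\le\dots\le a_d$. Let $X$ be the double of the box $Q=\prod_k[0,a_k]$ along its boundary, with the length metric. Given $t<a_d/2$, let $j$ be the least index with $t<a_j/2$. Then every ball $X(x,t)$ lies in a contractible set of diameter at most $4\sqrt d\,t$ if $j=1$, and at most $2\sqrt d\,a_j$ if $j>1$.*

*Proof.* The ball projects into the box $Q'=\prod_kI_k$, where $I_k=[0,a_k]\cap[x_k-t,x_k+t]$. If $j>1$, enlarge $I_j$ to an interval containing exactly one endpoint of $[0,a_j]$. This is possible because $2t<a_j$. The sides of $Q'$ have length at most $2t$ if $j=1$, and at most $a_j$ otherwise.

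If $Q'$ misses $\partial Q$, the ball lies in one copy of $Q'$. Otherwise some $I_i$ contains exactly one endpoint of $[0,a_i]$. Sliding coordinate $i$ to that endpoint deformation retracts $Q'\cap\partial Q$ onto a facet of $Q'$. Thus the two copies of $Q'$ are glued along a contractible subcomplex. Their union is contractible and has diameter at most $2\operatorname{diam}Q'$. ∎

*Proof of Theorem B(b).* The hypothesis on $\rho$ gives $a_k\le a_{k+1}$. Use the doubled box with these sides, whose volume is $2a_1\cdots a_m$.

In Lemma 8, if $j>1$ then $t\ge a_{j-1}/2$, and so $\rho(t)\ge2\sqrt m\,a_j$. If $j=1$, we have $\rho(t)\ge4\sqrt m\,t$. Hence every ball of radius $t\le s$ contracts in the concentric ball of radius $\rho(t)$. This implies $(\mathrm H_\rho)$ at $(z,s)$. ∎

*Proof of Theorem B(a).* Put $\mu=\lambda/(17\sqrt m)\ge\sqrt m$. Let $X_0$ be the doubled $(m-1)$-dimensional box with sides $\mu^{1-m},\dots,\mu^{-1}$. It has diameter at most $2$ and volume $2\mu^{-m(m-1)/2}$. By Lemma 8, each ball of radius $\tau<1/(2\mu)$ in $X_0$ lies in a contractible set of diameter at most $4\sqrt m\,\mu\tau$.

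Let $X$ be the Euclidean cone of radius $1$ over $X_0$, with apex $z$ and metric
$$d((h,u),(h',u'))^2=(h-h')^2+4hh'\sin^2\big(d(u,u')/2\big).$$
It is bi-Lipschitz to a Euclidean $m$-ball, and
$$\operatorname{Vol}B(z,s)=\frac2m\,\mu^{-m(m-1)/2}s^m\qquad(s\le1).$$

Consider a closed ball of radius $t$ centred at $(h,u)$.

If $t\ge h/(8\mu)$, the ball lies in the contractible set $\{h'\le h+t\}$. This set lies within distance $2h+t\le17\mu t$ of the centre.

If $t<h/(8\mu)$, the distance formula shows that points $(h',u')$ of the ball satisfy $|h'-h|\le t$ and $d(u,u')\le2t/h<1/(2\mu)$. So the ball lies in the product of the interval $\{h'\in[0,1]:|h'-h|\le t\}$ with a contractible subset of $X_0$ that contains $u$ and has diameter at most $8\sqrt m\,\mu t/h$. This product lies within distance $9\sqrt m\,\mu t$ of the centre.

In both cases the ball contracts in the concentric ball of radius $\lambda t$. Thus $(\mathrm C_\lambda)$ holds at $(z,1)$. ∎

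## References

- [AK] L. Ambrosio, B. Kirchheim, *Currents in metric spaces*, Acta Math. 185 (2000).
- [BK] A. K. Bousfield, D. M. Kan, *Homotopy Limits, Completions and Localizations*, Lecture Notes in Math. 304, Springer, 1972.
- [BMW] G. Basso, D. Marti, S. Wenger, *Geometric and analytic structures on metric spaces homeomorphic to a manifold*, arXiv:2303.13490.
- [CMMP] N. Cavallucci, D. Marti, A. Mondino, R. Perales, *Orientability of metric manifolds and metric spaces with curvature bounds*, arXiv:2610.03968.
- [FHT] Y. Félix, S. Halperin, J.-C. Thomas, *Rational Homotopy Theory*, Springer, 2001.
- [GP] R. Greene, P. Petersen, *Little topology, big volume*, Duke Math. J. 67 (1992).
- [LS] U. Lang, T. Schlichenmaier, *Nagata dimension, quasisymmetric embeddings, and Lipschitz extensions*, Int. Math. Res. Not. (2005).
- [Ma] D. Marti, *The metric fundamental class of non-orientable manifolds and manifolds with boundary*, arXiv:2602.23322.
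- [Mi] A. Mitsuishi, *The coincidence of the homologies of integral currents and of integral singular chains, via cosheaves*, arXiv:1304.0152.
- [MPe] A. Mondino, R. Perales, *Gromov–Hausdorff and intrinsic flat convergence of RCD(K,N) and Kato spaces*, arXiv:2602.03280.
- [MPo] R. Matveev, J. Portegies, *Intrinsic flat and Gromov–Hausdorff convergence of manifolds with Ricci curvature bounded below*, J. Geom. Anal. 27 (2017).
- [P] P. Papasoglu, *Uryson width and volume*, Geom. Funct. Anal. 30 (2020).
- [RS] C. Riedweg, D. Schäppi, *Singular (Lipschitz) homology and homology of integral currents*, arXiv:0902.3831.
- [St] J. Strom, *Category weight and essential category weight*, Ph.D. thesis, University of Wisconsin–Madison, 1997.
- [SW] C. Sormani, S. Wenger, *Weak convergence and cancellation*, with an appendix by R. Schul and S. Wenger, arXiv:0902.2993.
- [W1] S. Wenger, *Isoperimetric inequalities of Euclidean type in metric spaces*, Geom. Funct. Anal. 15 (2005).
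- [W2] S. Wenger, *Flat convergence for integral currents in metric spaces*, Calc. Var. Partial Differential Equations 28 (2007).
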